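\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\bf #1.}}{\hfill$\Box$\medskip}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\ba{{\mathbf a}}
\def\bv{{\mathbf v}}
\DeclareMathOperator{\hull}{Hull}
\DeclareMathOperator{\vol}{Vol}

\begin{document}
\title{Monopoles, Curvature Bounds,\\ and the Hopf Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The smooth structure of a $4$-manifold can force every Riemannian metric on it to have a definite amount of curvature. LeBrun \cite{convex} showed that much of what Seiberg-Witten theory says about this phenomenon can be expressed by one number, and he identified the metrics for which the resulting bounds are attained. The aim of this article is to give a simpler proof of his theorem.

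Throughout, $M$ will be a smooth, closed, connected, oriented $4$-manifold with $b_+\geq 2$. Let ${\mathfrak C}\subset H^2(M,\RR)$ be its set of monopole classes (Definition \ref{mono}). This set is finite, and LeBrun's invariant is the largest self-intersection attained on its convex hull:
$$\beta^2(M)=\max\{\bv^2~|~\bv\in\hull({\mathfrak C})\}.$$
By convention, $\beta^2(M)=0$ if ${\mathfrak C}$ is empty.

\begin{main}[LeBrun]\label{A}
The scalar curvature $s$ and self-dual Weyl curvature $W_+$ of every metric $g$ on $M$ obey
\begin{eqnarray}
\int_M s^2\,d\mu&\geq&32\pi^2\beta^2(M),\label{scalar}\\
\int_M(s-\sqrt6|W_+|)^2d\mu&\geq&72\pi^2\beta^2(M).\label{weyl}
\end{eqnarray}
If some monopole class is non-zero, then, for each of the two inequalities, the metrics achieving equality are exactly the K\"ahler-Einstein metrics with negative Einstein constant.
\end{main}

As in \cite{convex}, K\"ahler structures are understood to be compatible with the given orientation.

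The estimate behind \eqref{scalar} follows quickly from the Weitzenb\"ock formula for the spinor $\Phi$ of a Seiberg-Witten solution \cite{witten,polar}. The one behind \eqref{weyl} has required more work. LeBrun's idea \cite{ricci} was to bring in a second Weitzenb\"ock formula, applied to the self-dual $2$-form $\sigma(\Phi)$. Because $\sigma$ is quadratic, this produces an $L^3$ bound on the curvature, which must then be converted into an $L^2$ bound. The conversion was first achieved by solving a modified Yamabe problem \cite{ricci}. It was later done \cite{survey} with a sequence of conformally rescaled Seiberg-Witten equations, and this is the method of \cite{convex} and of the recent account \cite[Proposition 6.7]{overview}. Furuta and Matsuo \cite{fm} found another proof, for classes with non-zero Seiberg-Witten invariant, by developing compactness and invariance theorems for a new perturbation of the equations.

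Our first observation is that no conversion is needed if one uses the form $\sigma(\Phi)/|\Phi|$ instead. This has the same homogeneity as $\Phi$, so the two Weitzenb\"ock formul\ae\ can be combined as they stand. Both $L^2$ estimates then follow by completing a square, from one solution of the ordinary equations for the given metric. The terms left over also describe the equality case, so the variational and regularity argument used for this in \cite{convex} is unnecessary.

Our second observation concerns the proof that equality in \eqref{weyl} forces $g$ to be K\"ahler-Einstein. In \cite{convex}, this combines the Gauss-Bonnet formula with the curvature formul\ae\ for Blair's connection on an almost-K\"ahler manifold. We will see that the Gauss-Bonnet formula is enough, because a certain quadratic polynomial factors.

Finally, equality must be excluded when $\beta^2=0$. Here we keep LeBrun's strategy, but a short computation replaces Donaldson's transversality theorem, and a linear eigenvalue problem replaces Koiso's theorem on families of constant-scalar-curvature metrics. The convexity argument in \S\ref{hulls} is LeBrun's, in condensed form.

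No result of \cite{convex} will be assumed. Apart from standard differential geometry and linear analysis, we use only Witten's theorem that the first Chern class of a K\"ahler surface with $b_+\geq2$ is a monopole class. As in \cite{convex}, this serves to show that K\"ahler-Einstein metrics do achieve equality.

\section{Self-Dual Forms on $4$-Manifolds}

We first fix notation, and prove two lemmas which do not involve spinors. A metric $g$ splits the $2$-forms as $\Lambda^+\oplus\Lambda^-$. Identifying each cohomology class with its harmonic representative, we correspondingly have
$$H^2(M,\RR)={\mathcal H}^+_g\oplus{\mathcal H}^-_g,\qquad \ba=\ba^++\ba^-,$$
and we write $\ba^+_g$ when the metric needs to be specified. The two summands are orthogonal for the intersection form, which restricts to ${\mathcal H}_g^\pm$ as $\pm$ the $L^2$ inner product.

It will be convenient to set
$$w=\sqrt6\,|W_+|.$$
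Since $W_+$ is a trace-free symmetric endomorphism of the rank-$3$ bundle $\Lambda^+$, its eigenvalues have absolute value at most $\sqrt{2/3}\,|W_+|=w/3$. If $\mathring r$ denotes the trace-free Ricci tensor, the Gauss-Bonnet and signature formul\ae\ \cite{besse,overview} give
\begin{equation}\label{gb}
p_1(\Lambda^+)=(2\chi+3\tau)(M)=\frac1{4\pi^2}\int_M\left(\frac{s^2}{24}+\frac{w^2}{3}-\frac{|\mathring r|^2}{2}\right)d\mu .
\end{equation}
A metric is K\"ahler iff it has a non-zero parallel self-dual $2$-form. In that case $W_+$ has eigenvalues $s/6$, $-s/12$, $-s/12$, so that $w=|s|/2$.

\begin{lem}\label{forms}
Every Lipschitz section $\psi$ of $\Lambda^+$ satisfies
\begin{equation}\label{positive}
\int_M\left(|\nabla\psi|^2+\frac{s+2w}{3}|\psi|^2\right)d\mu\geq0 .
\end{equation}
If $\psi$ is harmonic and has constant length, the integrand is non-negative at every point.
\end{lem}
\begin{proof}
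For smooth $\psi$, the Weitzenb\"ock formula \cite{bourg}
$$(d+d^*)^2\psi=\nabla^*\nabla\psi-2W_+(\psi)+\frac s3\psi$$
and the above bound on the eigenvalues of $W_+$ give
$$\langle(d+d^*)^2\psi,\psi\rangle-\frac12\Delta|\psi|^2\leq|\nabla\psi|^2+\frac{s+2w}{3}|\psi|^2,$$
where $\Delta=d^*d$. The left-hand side has non-negative integral, and it vanishes if $\psi$ is harmonic of constant length. Inequality \eqref{positive} extends to Lipschitz sections because these belong to $L^2_1$, in which the smooth sections are dense.
\end{proof}

The next lemma is a special case of Donaldson's calculation of the derivative of the period map \cite[Proposition 4.3.14]{dk}, but it is easy to prove directly.

\begin{lem}\label{tilt}
Suppose that $\ba\in H^2(M,\RR)$ is non-zero and that $\ba^+_g=0$. Then there is a smooth family of metrics $g_t$ with $g_0=g$, all with the same volume form, and a constant $c>0$, such that
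$(\ba^+_{g_t})^2\geq ct^2$ whenever $|t|$ is small.
\end{lem}
\begin{proof}
Let $\alpha\in{\mathcal H}^-_g$ represent $\ba$, and choose any non-zero $\eta\in{\mathcal H}^+_g$. A non-zero harmonic form cannot vanish on a non-empty open set \cite{aks}, so $\int|\alpha|^2|\eta|^2d\mu>0$. For small $t$, the wedge product is positive-definite on the rank-$3$ bundle
$$\Lambda^+_t=\{\varphi+t\langle\varphi,\eta\rangle\alpha~|~\varphi\in\Lambda^+\},$$
which is therefore the bundle of self-dual forms of a unique conformal class \cite[\S1.1]{dk}. Let $g_t$ be the metric in this class with volume form $d\mu_g$.

Let $\eta_t$ be the $L^2(g_t)$-orthogonal projection of $\eta$ to ${\mathcal H}^+_{g_t}$. It represents $[\eta]^+_{g_t}$, so $\|\eta_t\|^2_{g_t}\geq[\eta]^2=\|\eta\|^2_g$, and
$$\|\eta-\eta_t\|^2_{g_t}\leq\|\eta\|^2_{g_t}-\|\eta\|^2_g\longrightarrow0\quad\mbox{as }t\to0.$$
Since $\eta_t$ is a section of $\Lambda^+_t$, its $g$-anti-self-dual part is $t\langle\eta_t,\eta\rangle\alpha$. Hence
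$$\ba\cdot[\eta_t]=\int_M\alpha\wedge\eta_t=-t\int_M\langle\eta_t,\eta\rangle|\alpha|^2d\mu=-t\int_M|\alpha|^2|\eta|^2d\mu+o(t).$$
The Cauchy-Schwarz inequality in ${\mathcal H}^+_{g_t}$ gives $(\ba\cdot[\eta_t])^2\leq(\ba^+_{g_t})^2[\eta_t]^2$. As $[\eta_t]^2\to[\eta]^2$, the lemma follows.
\end{proof}

\section{The Seiberg-Witten Estimates}

Given a metric and a spin$^c$ structure, let ${\mathbb V}_+$ be the bundle of positive spinors, and let $L=\det{\mathbb V}_+$. The Seiberg-Witten equations \cite{witten} for a smooth section $\Phi$ of ${\mathbb V}_+$ and a unitary connection $A$ on $L$ are
\begin{equation}\label{sw}
D_A\Phi=0,\qquad -iF_A^+=\sigma(\Phi).
\end{equation}
Here $\sigma:{\mathbb V}_+\to\Lambda^+$ is a multiple of the Hopf map. Namely, a spin$^c$ frame identifies the fibers of ${\mathbb V}_+$ and $\Lambda^+$ isometrically with $\CC^2$ and $\RR\oplus\CC$, and $h=2\sqrt2\,\sigma$ is then given by
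$$h(z_1,z_2)=(|z_1|^2-|z_2|^2,\,2\bar z_1z_2).$$
In particular, $|h(\Phi)|=|\Phi|^2$. The orientation which $\Lambda^+$ inherits from $\RR\oplus\CC$ does not depend on the spin$^c$ structure.

The following terminology is Kronheimer's \cite{kron}.

\begin{defn}\label{mono}
If a spin$^c$ structure on $M$ admits a solution of \eqref{sw} for each metric, then the image of $c_1(L)$ in $H^2(M,\RR)$ is called a {\bf monopole class}.
\end{defn}

We need two standard facts about a solution of \eqref{sw}. First, the Weitzenb\"ock formula for $D_A$ becomes $4\nabla_A^*\nabla_A\Phi+s\Phi+|\Phi|^2\Phi=0$, so that
\begin{equation}\label{energy}
\int_M\left(4|\nabla_A\Phi|^2+s|\Phi|^2+|\Phi|^4\right)d\mu=0 .
\end{equation}
Second, $iF_A/2\pi$ represents the real class $\ba=c_1(L)$, so the orthogonal projection of $\sigma(\Phi)$ to ${\mathcal H}^+_g$ is $-2\pi\ba^+$. Hence
\begin{equation}\label{hodge}
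\int_M|\Phi|^4d\mu=8\int_M|\sigma(\Phi)|^2d\mu\geq32\pi^2(\ba^+)^2,
\end{equation}
with equality iff $\sigma(\Phi)$ is the harmonic form $-2\pi\ba^+$.

We also need two consequences of differentiating the Hopf map. The inequality below is a rearrangement of the bound on $|\nabla\sigma(\Phi)|$ used in \cite{ricci,fm}.

\begin{lem}\label{hopf}
Let $\Phi$ be a smooth section of ${\mathbb V}_+$, and let $A$ be a unitary connection on $L$.
\begin{enumerate}
\item[(i)] The self-dual form $\psi=h(\Phi)/|\Phi|$, extended by zero where $\Phi=0$, is Lipschitz. It satisfies $|\psi|=|\Phi|$, and
$$|\nabla\psi|^2+3\,\big|d|\Phi|\big|^2\leq4|\nabla_A\Phi|^2\quad\mbox{almost everywhere.}$$
\item[(ii)] If $\Phi$ has no zeros, then $L$ is isomorphic, as an oriented real $2$-plane bundle, to $\sigma(\Phi)^\perp\subset\Lambda^+$, oriented by means of its normal $\sigma(\Phi)$.
\end{enumerate}
\end{lem}
\begin{proof}
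At a point where $\Phi\neq0$, choose a frame in which $\Phi=(\rho,0)$ with $\rho>0$. The derivative of $h$ at $\Phi$ is then
\begin{equation}\label{dh}
(x+iy,\,z)\longmapsto2\rho\,(x,z),\qquad x,y\in\RR,~z\in\CC .
\end{equation}
Since $h$ commutes with parallel transport, the chain rule applies to covariant derivatives. Thus, if the derivative of $\Phi$ in some direction is $(x+iy,z)$, then that of $|\Phi|$ is $x$, and that of $\psi$ is $(x,2z)$. Summing
$$(x^2+4|z|^2)+3x^2\leq4(x^2+y^2+|z|^2)$$
over an orthonormal basis of directions proves the inequality in (i) wherever $\Phi\neq0$.

The map $\zeta\mapsto h(\zeta)/|\zeta|$ on $\CC^2$ is homogeneous of degree one and smooth away from the origin, and so is Lipschitz. Hence $\psi$ is Lipschitz, as is $|\Phi|$. The derivative of a Lipschitz function vanishes almost everywhere on its zero set \cite[Lemma 7.7]{gt}, and (i) follows.

If $\Phi$ has no zeros, then ${\mathbb V}_+=\CC\Phi\oplus\Phi^\perp$, so $L\cong\Phi^\perp$. By \eqref{dh}, the derivative of $h$ restricts to an orientation-preserving isomorphism $\Phi^\perp\to\sigma(\Phi)^\perp$. This proves (ii).
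\end{proof}

Both curvature estimates can now be obtained at once.

\begin{prop}\label{key}
Let $(\Phi,A)$ solve \eqref{sw} for the metric $g$, let $\ba=c_1(L)$, and let $f$ be either of the functions $-s$ and $\frac23(w-s)$. Then
$$\int_Mf^2d\mu\geq32\pi^2(\ba^+)^2.$$
If equality holds and $\ba^+\neq0$, then $\sigma(\Phi)$ is the harmonic form $-2\pi\ba^+$, and has non-zero constant length. Moreover, setting $\omega=\sqrt2\,\sigma(\Phi)/|\sigma(\Phi)|$, we then have
\begin{equation}\label{extreme}
w-s>0\qquad\mbox{and}\qquad s+2w=-\frac32|\nabla\omega|^2
\end{equation}
at every point.
\end{prop}
\begin{proof}
Completing the square and using \eqref{energy}, we find that
\begin{equation}\label{square}
\int_Mf^2d\mu=\int_M|\Phi|^4d\mu+\int_M(f-|\Phi|^2)^2d\mu+2E,
\end{equation}
where
$$E=\int_M\left(f|\Phi|^2-|\Phi|^4\right)d\mu=\int_M\left(4|\nabla_A\Phi|^2+(s+f)|\Phi|^2\right)d\mu .$$
If $f=-s$, it is clear that $E\geq0$. If $f=\frac23(w-s)$, Lemmas \ref{hopf} and \ref{forms} give
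\begin{equation}\label{E}
E\geq3\int_M\big|d|\Phi|\big|^2d\mu+\int_M\left(|\nabla\psi|^2+\frac{s+2w}{3}|\psi|^2\right)d\mu\geq0 .
\end{equation}
In either case, the estimate follows from \eqref{square} and \eqref{hodge}.

Now suppose that equality holds, with $\ba^+\neq0$. Then
$$\sigma(\Phi)=-2\pi\ba^+\not\equiv0,\qquad f=|\Phi|^2,\qquad E=0 .$$
If $f=-s$, the last equation says that $\Phi$ is parallel. Hence $\omega$ is parallel, and $g$ is K\"ahler with $s=-|\Phi|^2<0$. Thus $w=-s/2$, and \eqref{extreme} holds.

If $f=\frac23(w-s)$, both integrals in \eqref{E} vanish. The first shows that $f=|\Phi|^2$ is a positive constant, so that $w-s>0$ and $\psi$ is a harmonic form of constant length. By Lemma \ref{forms}, the integrand of the second is then non-negative, and so vanishes identically. Since $\omega$ is a constant multiple of $\psi$, this gives \eqref{extreme}.
\end{proof}

We next recover the fact \cite{il} which guarantees that the maximum defining $\beta^2(M)$ exists.

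\begin{prop}\label{finite}
The set ${\mathfrak C}$ of monopole classes is finite.
\end{prop}
\begin{proof}
By Lemma \ref{tilt}, the kernels of the linear maps $\ba\mapsto\ba^+_g$ have zero intersection as $g$ ranges over all metrics. Since $H^2(M,\RR)$ is finite-dimensional, this is already true for finitely many metrics $g_1,\ldots,g_k$. The quadratic form $\sum_j(\ba^+_{g_j})^2$ is then positive-definite, and Proposition \ref{key} shows that it is bounded on ${\mathfrak C}$. So ${\mathfrak C}$ is a bounded subset of the lattice $H^2(M,\ZZ)/\mbox{torsion}$.
\end{proof}

The last result of this section will dispose of the case $\beta^2=0$. The statement, and the idea of comparing orders of vanishing along a curve of metrics, come from \cite{convex}. The eigenvalue bound \eqref{eigen} is that of Fang and Zhang \cite{fz}; see also \cite{kot}.

\begin{prop}\label{nonneg}
If $M$ has a monopole class $\ba\neq0$, then the scalar curvature of every metric on $M$ is negative somewhere.
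\end{prop}
\begin{proof}
For any metric, let $\lambda$ be the lowest eigenvalue of $4\Delta+s$, and set $\lambda_-=\max(-\lambda,0)$. Take a solution of \eqref{sw} with $c_1(L)=\ba$. Since $|d|\Phi||\leq|\nabla_A\Phi|$, equation \eqref{energy} gives
$$\int_M|\Phi|^4d\mu\leq-\lambda\int_M|\Phi|^2d\mu\leq\lambda_-\vol(M)^{1/2}\left(\int_M|\Phi|^4d\mu\right)^{1/2},$$
and so, by \eqref{hodge},
\begin{equation}\label{eigen}
32\pi^2(\ba^+)^2\leq\lambda_-^2\vol(M).
\end{equation}

Suppose that $g$ has $s\geq0$. Then $\lambda(g)\geq0$, so $\ba_g^+=0$, and we may form the family $g_t$ of Lemma \ref{tilt}. The lowest eigenvalue is simple, and therefore depends differentiably on $t$ \cite{kato}. After replacing $t$ with $-t$ if necessary, we may assume that its derivative at $t=0$ is non-negative. Then $\lambda_-(g_t)=o(t)$ as $t\searrow0$, and \eqref{eigen} gives $(\ba^+_{g_t})^2=o(t^2)$. This contradicts Lemma \ref{tilt}.
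\end{proof}

\section{Convexity and the Case of Equality}\label{hulls}

It remains to pass from individual monopole classes to their convex hull. With $f=-s$ and $f=\frac23(w-s)$ respectively, \eqref{scalar} and \eqref{weyl} both take the form
\begin{equation}\label{both}
\int_Mf^2d\mu\geq32\pi^2\beta^2(M).
\end{equation}

\begin{prop}\label{convex}
For either choice of $f$, every metric on $M$ satisfies \eqref{both}. If equality holds and $\beta^2(M)>0$, then there is a monopole class $\ba$ with
$$(\ba^+)^2=\beta^2(M)=p_1(\Lambda^+).$$
\end{prop}
\begin{proof}
We may assume that ${\mathfrak C}\neq\varnothing$. Choose $\bv\in\hull({\mathfrak C})$ with $\bv^2=\beta^2(M)$, and write $\bv=\sum t_j\ba_j$, where $\ba_j\in{\mathfrak C}$, $t_j>0$, and $\sum t_j=1$. Self-intersection is a strictly convex function on ${\mathcal H}^+_g$, so Proposition \ref{key} gives
$$\beta^2(M)=\bv^2\leq(\bv^+)^2\leq\sum t_j(\ba_j^+)^2\leq\frac1{32\pi^2}\int_Mf^2d\mu ,$$
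which is \eqref{both}.

Suppose that equality holds, with $\beta^2(M)>0$. Then $\bv=\bv^+\neq0$, and strict convexity forces $\ba_j^+=\bv$ for every $j$. The equality case of Proposition \ref{key} therefore applies to each $\ba_j$. The corresponding spinors $\Phi_j$ thus have no zeros, and the forms $\sigma(\Phi_j)$ are all equal to the harmonic form $-2\pi\bv$. By Lemma \ref{hopf}(ii), the $\ba_j$ are all Euler classes of the same oriented plane bundle $L\subset\Lambda^+$. Hence they coincide, and $\bv$ is their common value $\ba$. Since $\Lambda^+\cong\RR\oplus L$, we conclude that $p_1(\Lambda^+)=\ba^2=\bv^2=\beta^2(M)$.
\end{proof}

\begin{thm}\label{rigid}
Suppose that $M$ has a non-zero monopole class, and that $g$ achieves equality in \eqref{both} for one of the two choices of $f$. Then $g$ is a K\"ahler-Einstein metric with $s<0$.
\end{thm}
\begin{proof}
If $\beta^2(M)$ were zero, we would have $f\equiv0$, and so $s\equiv0$ or $s\equiv w\geq0$. Proposition \ref{nonneg} excludes this, so $\beta^2(M)>0$. The class $\ba$ provided by Proposition \ref{convex} then achieves equality in Proposition \ref{key}, and we obtain a self-dual form $\omega$ of length $\sqrt2$ satisfying \eqref{extreme}. If $f=-s$, the proof of Proposition \ref{key} also showed that $w=-s/2$, so that the two choices of $f$ agree. In either case, therefore,
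$$4\pi^2p_1(\Lambda^+)=4\pi^2\beta^2(M)=\int_M\frac{(s-w)^2}{18}\,d\mu .$$
Comparing this with \eqref{gb}, and then using \eqref{extreme}, we get
\begin{eqnarray*}
\frac12\int_M|\mathring r|^2d\mu&=&\int_M\left(\frac{s^2}{24}+\frac{w^2}{3}-\frac{(s-w)^2}{18}\right)d\mu\\
&=&\frac1{72}\int_M(10w-s)(s+2w)\,d\mu\\
&=&-\frac1{48}\int_M(10w-s)\,|\nabla\omega|^2d\mu .
\end{eqnarray*}
But $10w-s\geq w-s>0$. Hence $\mathring r\equiv0$ and $\nabla\omega\equiv0$, so $g$ is K\"ahler-Einstein. Finally, \eqref{extreme} now gives $-\frac32s=w-s>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The inequalities are contained in Proposition \ref{convex}, and Theorem \ref{rigid} shows that equality in either of them forces $g$ to be K\"ahler-Einstein with $s<0$.

Conversely, let $g$ be such a metric, with K\"ahler form $\omega$ and first Chern class $c_1$. Because $b_+\geq2$, the Seiberg-Witten invariant of the canonical spin$^c$ structure is $\pm1$ \cite{witten,taubes}, so $c_1\in{\mathfrak C}$. The Ricci form $s\omega/4$ represents $2\pi c_1$, and hence
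$$\int_Ms^2d\mu=32\pi^2c_1^2\leq32\pi^2\beta^2(M).$$
Thus \eqref{scalar} is an equality. Since $s-w=\frac32s$, so is \eqref{weyl}.
\end{proof}

\section{Concluding Remarks}

The argument gives slightly more than was needed. The $L^2$ Weyl estimates of \cite{ricci,survey,overview} assume that \eqref{sw} can be solved for metrics conformal to $g$, whereas Proposition \ref{key} needs a solution only for $g$ itself. It also comes with a remainder. Indeed, \eqref{square} and \eqref{E} show that any solution satisfies
$$\int_Mf^2d\mu\geq\int_M\left(|\Phi|^4+(f-|\Phi|^2)^2+6\,\big|d|\Phi|\big|^2\right)d\mu,\qquad f=\frac23(w-s),$$
and the derivation of this makes no use of the hypothesis on $b_+$.

The only property of $w$ used in this last inequality is that the eigenvalues of $W_+$ are at least $-w/3$. It therefore remains true if $w$ is replaced with $-3$ times the lowest eigenvalue of $W_+$, as in \cite{ricci}. The proof of Theorem \ref{rigid}, on the other hand, uses the identity $w^2=6|W_+|^2$ through \eqref{gb}, and we make no claim about the equality case of that variant.

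\end{document}
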